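\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact vortex modes of the Gross-Pitaevskii equation and their
stability at every atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact vortex solitons (VSs) of the 2D and 3D Gross-Pitaevskii
equations with a harmonic trap and a bounded nonlinearity of either sign,
confined to a central spot, and prove stability theorems for them. Under
repulsion, a single spot makes the one-ring VSs of \emph{every} vorticity $S$
nonlinearly stable at \emph{every} atom number, in both dimensions. They are
ground states in a rotating frame, and the largest spot radius that guarantees
this is asymptotic to $\sqrt{S/e}$. In a small repulsive spot, the 2D VSs with
$n$ radial nodes are linearly stable at every atom number if and only if
$n<S$. Linearly stable exact VSs are obtained for all $n$ and $S$ and both
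signs in 2D, and for all $S$ under attraction in 3D.
\end{abstract}

\maketitle

Vortices are basic nonlinear states of Bose-Einstein condensates \cite{Fetter}
and of light beams in Kerr media. Both systems obey the Gross-Pitaevskii
equation (GPE), whose cubic coefficient can be made to depend on position by
Feshbach resonances or by doping \cite{Yamazaki,KMT}. When this coefficient is
uniform, harmonically trapped vortex solitons (VSs) with vorticity $S\geq2$ are
fragile. Under attraction they were found to be unstable \cite{Mihalache}.
Under repulsion they cross windows of instability as the atom number $N$ grows
\cite{Pu,KP}, and at a fixed nonzero rotation frequency and large $N$ no
axisymmetric vortex is a ground state \cite{Seiringer}. The usual remedies are
a pinning potential \cite{Simula}, an anharmonic trap \cite{Lundh}, or a second
atomic species \cite{Kuop}.

Wu \textit{et al.} \cite{Wu} used a modulated nonlinearity instead. With a
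similarity transformation \cite{Beitia}, they obtained two-dimensional (2D) VSs
in closed form for attraction, and in a partly numerical form for repulsion.
Their computations showed stable examples, with $S\geq2$ or with several rings,
in certain intervals of the chemical potential. They also posed the problem of
exact 3D solitons. Sudharsan \textit{et al.} \cite{Sud} later found numerically
that Gaussian-localized attraction stabilizes one-ring VSs up to $S=6$. They
argued that a very small nonlinear spot should leave the modes almost linear,
and hence stable. Without the trap, no stable vortex was found in an attractive
spot \cite{SM}. In 3D, the ansatz of Ref.~\cite{Wu} was pursued without a
stability analysis \cite{Wang}, and exact VSs, with numerical stability tests,
are known for repulsion that grows without bound at infinity
\cite{Tian,Driben}. Thus the stability results for these models rest on
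computations at selected quantum numbers and amplitudes.

In this work we prove stability for arbitrary vorticity, for arbitrary radial
order and, under repulsion, for entire families $0<N<\infty$. We confine the
nonlinearity to a spot, which also yields closed-form VSs for both signs, in 2D
and 3D. Smallness of the spot does not by itself imply stability, because the
equidistant spectrum of the trap puts modes of opposite Krein signature in
exact resonance. We resolve all these resonances and identify one that does
cause an instability. No numerical computation is used.

We write the GPE as
\begin{equation}
i\psi_t=-\nabla^2\psi+V\psi+g|\psi|^2\psi ,\label{gpe}
\end{equation}
with $V=r^2$ in 2D and $V=r^2+\nu^2z^2$, $\nu>0$, in 3D, where $(r,\theta,z)$
are cylindrical coordinates. A \emph{spot of radius} $a$ is any bounded
axisymmetric coefficient $g\not\equiv0$ that does not change sign and vanishes
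at $r>a$. Integrals without limits are volume integrals divided by $2\pi$. The
conserved quantities are $N=\int|\psi|^2$, the angular momentum
$\mathcal L=-i\int\psi^*\psi_\theta$, and the energy
$\mathcal E=\int(|\nabla\psi|^2+V|\psi|^2+g|\psi|^4/2)$. The quadratic part of
$\mathcal E$ defines the energy norm.

A VS is a solution $\psi=\phi\,e^{iS\theta-i\mu t}$ with real $\phi$ and
$S\geq1$. It satisfies
\begin{equation}
(L_S+G)\phi=\mu\phi,\qquad G\equiv g\phi^2,\label{stat}
\end{equation}
where $L_m$ is the restriction of $-\nabla^2+V$ to the angular harmonic
$e^{im\theta}$. In 2D, for $m\geq0$, its eigenvalues are $E_{p,m}=2(2p+m+1)$.
The normalized eigenfunctions $f_{p,m}$, taken positive at small $r$, obey
\[
f_{p,m}^2=w_{p,m}r^{2m}[1+O(r^2)],\quad
w_{p,m}=\frac{2}{m!}\binom{p+m}{m}.
\]
For a VS with $n$ radial nodes, i.e., $n+1$ rings, we put
$\epsilon=\mu-E_{n,S}$. In 3D, $\epsilon$ is measured from the lowest
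eigenvalue of $L_S$. We also need the 2D operator $L_m$ on $r>a$ with a hard
wall at $r=a$. Since a point has zero capacity \cite{RT}, its inverse increases
to the compact operator $L_m^{-1}$ as $a\to0$, and therefore converges in norm.
In particular, the hard-wall levels $E^D_{p,m}$ decrease to $E_{p,m}$.

We begin with exact 2D solutions, which are obtained by truncating the ansatz
of Ref.~\cite{Wu}. The regular and decaying solutions of $L_Su=\mu u$ are the
Whittaker functions $u_1=r^{-1}\mathrm M_{\mu/4,S/2}(r^2)$ and
$u_2=r^{-1}\mathrm W_{\mu/4,S/2}(r^2)$. Let $\rho$ be the solution with
$\rho(a)=1$ and $\rho'(a)=0$. If $\mu a^2<S^2$, then $(ru')'$ has the sign of
$u$ in the spot. Hence $\rho\geq1$ and $u_1,u_1'>0$ there, and
$\rho\propto r^{-S}$ as $r\to0$. At $r<a$ we set
\begin{equation}
g=\frac{g_0}{r^2\rho^6},\qquad
R=\int_0^r\frac{dr'}{r'\rho^2}=\frac{u_1(r)}{a\,u_1'(a)\rho(r)} .\label{g}
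\end{equation}
This $g$ is bounded, and the substitution $\phi=\rho U(R)$ turns
Eq.~(\ref{stat}) into $U''=g_0U^3$. With $R_a=R(a)$, we obtain
\begin{equation}
\phi=\begin{cases}
\sqrt{2/|g_0|}\,(s/R_a)\,\rho\,F(sR/R_a), & r\leq a,\\[2pt]
\phi(a)\,u_2(r)/u_2(a), & r>a,
\end{cases}\label{exact}
\end{equation}
where $F''=2\,\mathrm{sgn}(g_0)F^3$, $F(0)=0$ and $F'(0)=1$. In terms of Jacobi
functions of modulus $1/\sqrt2$ and their quarter period $K$,
\begin{align*}
F(x)&=\mathrm{sd}(\sqrt2x)/\sqrt2, & 0&<s<K/\sqrt2 & &(g_0<0),\\
F(x)&=\mathrm{sn}\,x\;\mathrm{dn}\,x/\mathrm{cn}\,x, & 0&<s<K & &(g_0>0).
\end{align*}
Continuity of $\phi'$ requires
\begin{equation}
\frac{u_2'(a)}{u_2(a)}=\frac{sF'(s)}{F(s)}\,\frac{u_1'(a)}{u_1(a)} .
\label{match}
\end{equation}

Fix $n$, take $a$ small, and let $E_{n,S}-1\leq\mu<E^D_{n,S}$. By Sturm's
theory, $u_2$ has $n$ zeros at $r>a$, and the left side of Eq.~(\ref{match})
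increases with $\mu$ to $+\infty$. It is negative at the left end of the
interval, where $u_2\propto r^{-S}$ near the origin. The right side is positive
and decreases with $\mu$. Thus each $s$ gives exactly one root $\mu$, and an
exact VS with $n$ nodes. As $a\to0$ we have
$2\rho=[(a/r)^S+(r/a)^S][1+o(1)]$ uniformly in the spot. For $s\leq1$ this
gives
\begin{equation}
|G|\asymp\kappa\,a^{-2}(r/a)^{8S-2},\qquad\kappa\equiv s^4,\label{Gsize}
\end{equation}
where $\asymp$ means equality up to factors bounded above and below.

Next we construct exact 3D VSs for $\nu=1$, by prescribing the nonlinear term,
in the spirit of the inverse method \cite{MS}. Let $\zeta$ and $\vartheta$ be
the spherical radius and the polar angle. Put $J=r^{3S}e^{-\zeta^2/2}$ at
$\zeta<a$, and $J=g=0$ elsewhere. Equation (\ref{stat}) holds if
\begin{equation}
(\mu-L_S)\phi=J,\qquad g=J/\phi^3\quad(\zeta<a),\label{source}
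\end{equation}
where $\mu=2S+3+\epsilon$ and $0<|\epsilon|<2$. The Legendre expansion
$\sin^{3S}\vartheta=\sum_lc_lP_l^S(\cos\vartheta)$ contains only
$l=S,S+2,\dots,3S$, so the solution is a finite sum,
\begin{equation}
\phi=\sum_lc_l\,\phi_l(\zeta)P_l^S(\cos\vartheta).\label{exact3}
\end{equation}
Outside the ball,
$\phi_l=B_l\zeta^{-3/2}\mathrm W_{\mu/4,(2l+1)/4}(\zeta^2)$. Inside it,
\[
\phi_l=A_l\zeta^{-3/2}\mathrm M_{\mu/4,(2l+1)/4}(\zeta^2)
+e^{-\zeta^2/2}\sum_jd_j\zeta^j ,
\]
where $j=l,l+2,\dots,3S$, $d_{3S}=1/(\mu-6S-3)$, and
\[
d_j=\frac{(j+2)(j+3)-l(l+1)}{2j+3-\mu}\,d_{j+2}.
\]
Continuity of $\phi_l$ and $\phi_l'$ fixes $A_l$ and $B_l$, because $\mu$ is
not an eigenvalue of $L_S$. The resolvent has a simple pole at $\epsilon=0$, so
$\epsilon\phi/r^S\to Ce^{-\zeta^2/2}$ uniformly in the ball as $\epsilon\to0$,
with $C>0$. For small $\epsilon$, therefore,
$g=(\epsilon/C)^3e^{\zeta^2}[1+o(1)]$ is bounded and has the sign of
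$\epsilon$, while
\begin{equation}
G=(\epsilon/C)\,r^{2S}[1+o(1)]\qquad(\zeta<a).\label{G3}
\end{equation}
Since $G$ is small, $\mu$ is the lowest eigenvalue of $L_S+G$, and the VS is
nodeless.

We now state the stability results. A VS is \emph{nonlinearly stable} if every
solution of Eq.~(\ref{gpe}) that starts close to it in the energy norm stays
close to it for all times, up to a phase factor. It is \emph{linearly stable}
if all solutions of the linearized equation are bounded in that norm, apart
from a drift of the overall phase that is linear in $t$. No symmetry is imposed
on the perturbations. Let $\gamma$ be the gap above the lowest level of $L_m$,
so that $\gamma=4$ in 2D and $\gamma=\min(4,2\nu)$ in 3D. Define
\[
\beta_j=\frac{a^{2j}(S-j)!}{S!},\quad b=\frac{2\sqrt{\gamma+2}}{\gamma a},
\quad\eta=\frac{4S\beta_S}{\gamma(1-\beta_S)^2}.
\]

(A) \emph{Consider any repulsive spot, in 2D or 3D, with $\beta_S<1$ and}
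\begin{equation}
(j+1)\bigl[\beta_j(1+j\sqrt b+\sqrt\eta)^2+\eta\bigr]<1,\quad1\leq j\leq S.
\label{crit}
\end{equation}
\emph{For every $N>0$, the nodeless VS is nonlinearly stable. Up to a phase, it
is the unique minimizer of $\mathcal E-\Omega\mathcal L$ at that $N$, with
$\Omega=2-\epsilon$. Condition (\ref{crit}) holds for all $S$ at once if
$a\leq a_0(\gamma)$, where one may take $a_0(4)=1/6$ and $a_0(2)=1/8$. For
$a^2=\chi S$ and large $S$, it holds if $\chi<1/e$. If $\chi>1/e$ and $S$ is
large, there are $g$ and $N$ for which the VS is not a minimizer for any
$\Omega$.}

(B) \emph{For each $n\geq0$ and $S\geq1$ there is $a_1(n,S)>0$ such that the
following holds for every repulsive 2D spot with $a<a_1$. VSs with $n$ nodes
exist at every $N$. If $n<S$, all of them are linearly stable. If $n\geq S$,
those with sufficiently small $N$ are exponentially unstable.}

(C) \emph{For each $n\geq0$ and $S\geq1$, either sign of $g_0$, and all
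sufficiently small $a$, the exact VSs (\ref{exact}) with
$a^S\leq\kappa\leq(\ln a)^{-2}$ are linearly stable. For each $S\geq1$ and
sufficiently small $a$, so are the attractive 3D VSs (\ref{exact3}) with
sufficiently small $|\epsilon|$.}

Statements (A) and (B) restrict neither the shape nor the size of $g$. In
particular, they apply to the exact repulsive solutions, including those with
$s\to K$, for which $G$ becomes arbitrarily large.

We first prove (A). The idea is that the VS creates its own pinning potential
$G$, whose effect on the levels saturates as $N$ grows. A nodeless VS exists at
each $N$, by minimization of $\mathcal E$ in the harmonic $S$, and it is the
ground state of $L_S+G$. For $m\geq0$, let $f_m$ be the normalized ground state
of $L_m$, and let $\epsilon_m>0$ be the shift of its level caused by $G$. Then
$\epsilon_S=\epsilon$ and $\epsilon_m=\min Q_m[v]/\|v\|_m^2$, where
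\[
Q_m[v]=\int(|\nabla v|^2+Gv^2)f_m^2,\qquad\|v\|_m^2=\int v^2f_m^2 .
\]
The function $v=\max\{0,1-(a/r)^{2S}\}$ vanishes in the spot. It has
$Q_S[v]\leq4S\beta_S$ and $\|v\|_S\geq\int vf_S^2\geq1-\beta_S$. Hence, for
every $G$,
\begin{equation}
\epsilon\leq\gamma\eta<2,\label{hard}
\end{equation}
where the last inequality follows from Eq.~(\ref{crit}).

Now let $m=S-j$ with $1\leq j\leq S$, and let $v>0$ be the minimizer for
$\epsilon_m$, with $\|v\|_m=1$. Write $v=\bar v+\xi$, where
$\bar v=\int vf_m^2$. The gap of $L_m$ gives
$1-\bar v^2=\|\xi\|_m^2\leq\epsilon_m/\gamma$. For $\Psi=\xi f_m$, the
inequality $m^2/r^2+r^2\geq2m$ implies
$\|\Psi_r\|^2\leq\epsilon_m+2\|\xi\|_m^2$, where $\|\cdot\|$ is the $L^2$ norm.
Integration by parts gives $\int\Psi^2/r\leq2\|\Psi\|\|\Psi_r\|$. Therefore
\[
\int_{r>a}\xi^2f_m^2/r^2\leq b\,\epsilon_m .
\]
In the harmonic $S$ we use the trial function $u=\bar v+h\xi$, with
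$h=\min\{1,(a/r)^j\}$. It equals $v$ in the spot. Since
$f_S^2=\beta_j(r/a)^{2j}f_m^2$, we have $h^2f_S^2\leq\beta_jf_m^2$ everywhere,
and the triangle inequality gives
\begin{align*}
Q_S[u]^{1/2}&\leq(\beta_j\epsilon_m)^{1/2}(1+j\sqrt b),\\
\|u\|_S&\geq\bar v-(\beta_j\epsilon_m/\gamma)^{1/2}.
\end{align*}
Inserting these bounds into $\epsilon\|u\|_S^2\leq Q_S[u]$ and using
Eq.~(\ref{hard}), we find
$\epsilon\bar v^2\leq\beta_j\epsilon_m(1+j\sqrt b+\sqrt\eta)^2$. We also have
$\epsilon(1-\bar v^2)\leq\eta\epsilon_m$. Adding the two and applying
Eq.~(\ref{crit}), we obtain
\begin{equation}
\epsilon_{S-j}>(j+1)\epsilon,\qquad1\leq j\leq S.\label{order}
\end{equation}

Consider the operator
$T=-\nabla^2+V+G-\mu+\Omega(i\partial_\theta+S)$, with
$\Omega=2-\epsilon\in(0,2)$. Its lowest eigenvalue in the harmonic $m\geq0$ is
$\epsilon_m+(m-S-1)\epsilon$. This vanishes for $m=S$, is positive for $m>S$,
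and is positive for $m<S$ by Eq.~(\ref{order}). Replacing $m$ by $-m$ raises it
by $2\Omega m$. Thus $T\geq0$, and its kernel is spanned by
$\psi_S=\phi e^{iS\theta}$. Since $\Omega<2$, $T$ has discrete spectrum and
controls the energy norm on the orthogonal complement of $\psi_S$.

The remaining step is the standard convexity argument. The functional
$\mathcal F=\mathcal E-\Omega\mathcal L-(\mu-\Omega S)N$ satisfies
\[
\mathcal F[\psi]-\mathcal F[\psi_S]=\langle\psi,T\psi\rangle
+\tfrac12\int g(|\psi|^2-\phi^2)^2 ,
\]
which proves unique minimality. For bounded $g\geq0$, Eq.~(\ref{gpe}) is
globally well posed in the energy space \cite{Caz}, and $\mathcal F$ is
conserved. If the initial distance from $\psi_S$ is $d\ll1$, the left side is
$O(d^2)$ for all times. The component of $\psi$ orthogonal to $\psi_S$ then
remains $O(d)$, and conservation of $N$ fixes the modulus of the parallel
component up to $O(d)$. This proves nonlinear stability.

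It remains to examine Eq.~(\ref{crit}). For $a\leq1/6$, the bound
$\beta_j\leq a^{2j}/j!$ shows that its left side is largest at $S=j=1$. That
value tends to zero with $a$, and is below $0.91$ for $(\gamma,a)=(4,1/6)$ and
$(2,1/8)$. If $a^2=\chi S$ with $\chi<1/e$, then $\beta_j\leq(e\chi)^j$, because
$S!/(S-j)!\geq(S!)^{j/S}\geq(S/e)^j$. Also $b\to0$ and $(S+1)\eta\to0$ as
$S\to\infty$. This settles all $j$ above a bound independent of $S$. For each
remaining $j$, the left side tends to $(j+1)\chi^j<1$.

If $\chi>1/e$ and $S$ is large, then $a^{2S}>S!$, and $g$ can be supported
where $f_S>f_0$. For $\Omega\leq2$, the quadratic part of
$\mathcal E-\Omega\mathcal L$ is no smaller on the VS than on $\sqrt Nf_0$. At
small $N$ the quartic part, $\frac12N^2\int gf_S^4+o(N^2)$, is strictly larger.
For $\Omega>2$ the functional is unbounded below. This completes the proof
of (A).

For (B) and (C) we need the shifts of the excited 2D levels. Call a bounded
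potential $P$ supported in the spot \emph{admissible} if either $P\geq0$, with
no restriction on its size, or $|P|\leq\mathrm{const}/(a\ln a)^2$. Symmetric
$2\times2$ matrices are allowed as well. The following limits refer to $a\to0$
at fixed quantum numbers and are \emph{uniform over admissible potentials}. The
sign $\simeq$ means that the ratio tends to one. First,
\begin{equation}
\|(L_m+P)^{-1}-L_m^{-1}\|\to0 .\label{res}
\end{equation}
For $P\geq0$ this holds because $(L_m+P)^{-1}$ lies between $L_m^{-1}$ and the
hard-wall inverse. In the other case it follows from the 2D bound
$\int_{r<a}|u|^2\leq\mathrm{const}\,a^2|\ln a|\,\langle u,L_mu\rangle$, which is
uniform in $m$. In particular, for scalar $P$, the shift
$\delta=\delta_{p,m}[P]$ of the level $E_{p,m}$ tends to zero.

To find $\delta$, put $f=f_{p,m}$, fix $r_0>0$ below the first node of $f$, and
write the perturbed eigenfunction as $u=fv$ on $(0,r_0]$. At $r>a$, $u$ is the
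decaying Whittaker solution, which we normalize to be analytic in $\delta$ and
equal to $f$ at $\delta=0$. Then $f(u-f)/\delta$ is uniformly integrable: it is
at most logarithmic at the origin and has a Gaussian tail. The Wronskian
identity gives, for $a\leq r\leq r_0$,
\[
rf^2v'=\delta\int_r^\infty fu\,r'dr'=\delta\,[1+O(|\delta|+r^{2m+2})].
\]
Integrating inward from $v(r_0)=1+O(\delta)$, we get
$v(a)=1-\delta Z[1+o(1)]$, where
\[
Z=\int_a^{r_0}\frac{dr}{rf^2}\simeq\frac{\ell_m}{w_{p,m}a^{2m}},
\]
with $\ell_0=|\ln a|$ and $\ell_m=1/(2m)$ for $m\geq1$. Regularity in the spot
requires $rf^2v'=\Lambda[P-\delta]\,v$ at $r=a$, where
\[
\Lambda[P]=\min_{y(a)=1}\int_0^a(y'^2+Py^2)f^2r\,dr .
\]
By comparison with constant potentials, the minimizers satisfy $0<y\leq2$, so
$\Lambda[P-\delta]=\Lambda[P]+O(|\delta|a^{2m+2})$. Matching at $r=a$ yields
\begin{equation}
\delta\,[1+O(|\delta|+a^{2m+2})]=\Lambda-\delta\Lambda Z\,[1+o(1)],
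\label{shift}
\end{equation}
with $\Lambda=\Lambda[P]$. Note that $\Lambda[cP]\leq c\Lambda[P]$ for
$c\geq1$, whatever the sign of $P$.

For $P\geq0$, Eq.~(\ref{shift}) becomes
\begin{equation}
\delta_{p,m}[P]\simeq w_{p,m}a^{2m}\frac{\lambda_m}{1+\ell_m\lambda_m},
\label{shift2}
\end{equation}
where $\lambda_m$ is defined like $\Lambda$, with $f^2$ replaced by
$(r/a)^{2m}$. It is independent of $p$ and nonincreasing in $m$. Moreover,
$\epsilon=\delta_{n,S}[G]$, and $(1+\ell_S\lambda)/(1+\ell_m\lambda)$ lies
between $1$ and $\ell_S/\ell_m$ for all $\lambda\geq0$. Write
$w_p\equiv w_{p,S}$. For fixed $c\geq1$ it follows that, uniformly in $g\geq0$
and $N$,
\begin{equation}
\begin{aligned}
\delta_{p,m}[G]/\epsilon&\to+\infty &&(m<S),\\
\delta_{p,m}[cG]/\epsilon&\to0 &&(m>S),\\
\delta_{p,S}[G]/\epsilon&\to w_p/w_n,\\
\delta_{p,S}[cG]/\epsilon&\leq c\,w_p/w_n+o(1).
\end{aligned}\label{ratios}
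\end{equation}
In the setting of (C), Eq.~(\ref{Gsize}) gives $y=1+O(\kappa)$ and
$\Lambda Z\to0$. For either sign of $G$ and any fixed real $c\neq0$, therefore,
\begin{equation}
\delta_{p,m}[cG]\simeq\Lambda[cG]\simeq c\,w_{p,m}\int_0^aGr^{2m+1}dr .
\label{weak}
\end{equation}
The integral has magnitude $\asymp\kappa a^{2m}$, so Eq.~(\ref{ratios}) holds
in this setting too.

We now replace $\phi$ by $\phi+X_1e^{iq\theta}+X_2^*e^{-iq\theta}$, with
integer $q\geq0$. The linearized equation is $iX_t=\sigma HX$, where
$\sigma=\mathrm{diag}(1,-1)$ and
\[
H=\begin{pmatrix}L_{S+q}-\mu&0\\0&L_{|S-q|}-\mu\end{pmatrix}
+G\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
It conserves the Hermitian forms $H$ and $\sigma$. Following the
Krein-signature approach \cite{KP,KM}, we look for a definite combination of
them on each spectral subspace. For $q$ above a bound that depends only on $n$
and $S$, $H$ itself is equivalent to the squared energy norm, uniformly in $q$.
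So only finitely many $q$ remain.

Let $H_0$ be $H$ with $G=0$ and $\mu=E_{n,S}$, and let
$H_\tau=H_0+\tau(H-H_0)$, $0\leq\tau\leq1$. The eigenvalues of $\sigma H_0$ are
even integers. Draw a circle of radius $1/2$ around each even $\omega_0$ with
$|\omega_0|\leq E_{n,S}$. These circles enclose all modes on which $H_0\leq0$.
By Eq.~(\ref{res}), for small $a$ they do not meet the spectrum of any
$\sigma H_\tau$. Hence the finite-dimensional spectral subspaces
$\mathcal X(\omega_0)$ and their common spectral complement depend continuously
on $\tau$. Since $(\sigma H_\tau)^\dagger=\sigma(\sigma H_\tau)\sigma$, they
are mutually orthogonal with respect to both $\sigma$ and $H_\tau$.

On the common complement, $H_\tau$ is nondegenerate for all $\tau$ and positive
at $\tau=0$. It therefore stays positive and, its spectrum being discrete,
controls the energy norm there. On each $\mathcal X(\omega_0)$ the form
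$\sigma$ is nondegenerate, so its signature is constant. If all unperturbed
modes at $\omega_0$ belong to the same component of $X$, then $\sigma$ is
definite, and the motion in $\mathcal X(\omega_0)$ is bounded.

Otherwise we call $\omega_0$ resonant. For real $\omega$ inside its circle,
$H_\tau-\omega\sigma$ is nondegenerate on the spectral complement of
$\mathcal X(\omega_0)$. Its number $k$ of negative directions there is thus
constant, and equals the number of negative eigenvalues of
$H_0-\omega_0\sigma$. This gives a \emph{counting rule}. The conserved form
$H-\omega\sigma$ is positive definite on $\mathcal X(\omega_0)$ if the operator
$H-\omega\sigma$ has at most $k$ nonpositive eigenvalues. It is negative
definite there if that operator has at least $k+\dim\mathcal X(\omega_0)$
negative eigenvalues.

In 2D a resonance involves just two modes, $(p_1,S+q)$ and $(p_2,|S-q|)$, whose
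levels add up to $2E_{n,S}$. For real $\alpha\neq0$, compare $H$ with the
diagonal operator $H'$ that has the potentials $P_1=(2+\alpha)G$ and
$P_2=(2+1/\alpha)G$, assumed admissible. The difference
\[
H'-H=G\begin{pmatrix}\alpha&-1\\-1&1/\alpha\end{pmatrix}
\]
is semidefinite, with the sign of $\alpha\epsilon$. Let $\delta_1$ and
$\delta_2$ be the shifts of the two levels caused by $P_1$ and $P_2$, and take
$\omega=\omega_0+(\delta_1-\delta_2)/2$. Then $H'-\omega\sigma$ has the double
eigenvalue $(\delta_1+\delta_2)/2-\epsilon$. Its other eigenvalues are nonzero,
and exactly $k$ of them are negative. By the min-max principle and the counting
rule, \emph{the motion in $\mathcal X(\omega_0)$ is bounded if, for some}
$\alpha$,
\begin{equation}
\alpha D<0,\qquad D\equiv(\delta_1+\delta_2)/\epsilon-2 .\label{test}
\end{equation}
We apply this test to every resonance, using Eqs.~(\ref{ratios}) and
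(\ref{weak}).

(i) If $0<q<2S$, then $|S-q|<S$. With $\alpha=-1$ we get $D\to+\infty$.

(ii) If $q>2S$, both harmonics exceed $S$. With $\alpha=1$ we get $D\to-2$.

(iii) If $q=0$, then $p_1+p_2=2n$. For $p_1=p_2$, the space $\mathcal X(0)$
contains the phase mode $(\phi,-\phi)$. Interchange of the components reverses
the frequencies, so both eigenvalues in $\mathcal X(0)$ vanish, and at most a
linear phase drift occurs. For $p_1\neq p_2$ and $S\geq2$, take $\alpha=-1$.
Then $D\to(w_{p_1}+w_{p_2})/w_n-2>0$, because $w_p$ is strictly convex in $p$.
For $p_1\neq p_2$ and $S=1$ we have $n\geq S$, so this case is needed only in
(C). Here $w_{p_1}+w_{p_2}=2w_n$, and $\alpha=-(w_{p_2}/w_{p_1})^{1/2}$ gives
$D\to2-2(w_{p_1}w_{p_2})^{1/2}/w_n>0$.

(iv) If $q=2S$, then $p_1+p_2=2n-S$. For $p_2<n$, a large fixed $\alpha>0$
gives $D\leq(2+1/\alpha)w_{p_2}/w_n-2+o(1)<0$. When $n<S$ there is no other
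possibility, which proves the stability claim in (B). For $p_2>n$, in the
setting of (C), a large fixed negative $\alpha$ gives
$D\to(2+1/\alpha)w_{p_2}/w_n-2>0$.

The last resonance has $q=2S$, $p_2=n$ and $p_1=n-S$, and it exists precisely
when $n\geq S$. Here the leading terms of $D$ cancel. In the setting of (C),
choose $\alpha=\mathrm{sgn}(g_0)\,a^{-2S}$. Then $P_1\geq0$ is admissible, and
Eq.~(\ref{shift2}) with the trial function $y=1$ gives
$\delta_1=O(|\alpha|\kappa a^{6S})=O(\kappa a^{4S})$. Let $\Lambda=\Lambda[G]$
and $Z$ refer to the level $(n,S)$, and put $c=2+1/\alpha$. Equations
(\ref{shift}) and (\ref{weak}), together with $\Lambda[cG]\leq c\Lambda$, give
\begin{align*}
\epsilon&=\Lambda-Z\Lambda^2[1+o(1)]+O(\kappa a^{4S}),\\
\delta_2&\leq c\Lambda-c^2Z\Lambda^2[1+o(1)]+O(\kappa a^{4S}).
\end{align*}
Consequently,
\[
\delta_1+\delta_2-2\epsilon\leq-2Z\Lambda^2[1+o(1)]+O(\kappa a^{4S}).
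\]
This is negative, because $Z\Lambda^2\asymp\kappa^2a^{2S}$ and
$\kappa\geq a^S$. Since $\alpha/\epsilon>0$, the test (\ref{test}) is
satisfied. The 2D part of (C) is proved.

The same resonance causes the instability in (B). Fix $g$ and let $N\to0$, so
that $G=Ngf_{n,S}^2+o(N)$. Put $\varphi_1=f_{n-S,3S}$, $\varphi_2=f_{n,S}$ and
$I_{ij}=\int g\varphi_2^2\varphi_i\varphi_j$. Then $\epsilon=NI_{22}+o(N)$, and
first-order perturbation theory splits the semisimple double eigenvalue
$\omega_0=0$ into
\begin{equation}
\omega=N\Bigl(I_{11}-I_{22}\pm\sqrt{I_{11}^2-I_{12}^2}\Bigr)+o(N).
\label{unst}
\end{equation}
For small $a$ we have $0<\varphi_1<\varphi_2$ on $(0,a]$. Hence
$|I_{12}|>|I_{11}|$, and the frequencies are complex.

The existence claim in (B) follows from Schauder's theorem. Map $\phi\in L^4$
to the $n$-node eigenfunction of $L_S+g\phi^2$ that has norm $\sqrt N$ and is
positive at large $r$. The eigenvalue is simple, so the map is continuous. The
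eigenvalue is also at most $E^D_{n,S}$, so the image is bounded in the energy
norm and precompact in $L^4$. A fixed point is the required VS.

Finally, consider the attractive 3D VSs, with $a$ fixed and $\epsilon\to0^-$.
By Eq.~(\ref{G3}), $G$ is uniformly small. The unperturbed frequencies are
again even integers, so the spectral decomposition and the counting rule apply,
with $2S+3$ in place of $E_{n,S}$. For $q=0$ the only resonance is that of the
phase mode. For $q\geq1$, modes of the first component have $\omega_0\geq2q$.
Their resonant partners therefore lie below the level $2S+3$, and are Gaussians
times polynomials of degree less than $S$.

Rescale the ball to unit radius and use the equivalence of norms on these
polynomials. Since $\epsilon=\int Gf_S^2\,[1+o(1)]$, Eq.~(\ref{G3}) shows that
$\int|G||f|^2\geq\mathrm{const}\,a^{-2}|\epsilon|$ for every normalized partner
mode $f$. For small $a$ and small $|\epsilon|$, the potential $G$ thus lowers
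all partner levels by more than $4|\epsilon|$. Take $\alpha=-1$, so that
$H\leq H'$, and $\omega=\omega_0+2|\epsilon|$. All $\dim\mathcal X(\omega_0)$
small eigenvalues of $H'-\omega\sigma$ are then at most $-|\epsilon|$. By the
counting rule, $H-\omega\sigma$ is negative definite on
$\mathcal X(\omega_0)$. This completes the proof of (C).

In conclusion, a bounded nonlinearity of one sign, confined to the center of a
harmonic trap, supports exact stable VSs with any vorticity and any number of
rings in 2D, and with any vorticity in 3D. Under repulsion, the one-ring VSs
are nonlinearly stable at every atom number, and in a small 2D spot a whole
multi-ring family is linearly stable exactly when the number of rings does not
exceed $S$. Neither of these two statements needs tuning of the profile inside
the spot, which should help an implementation by an optical Feshbach resonance.
The results concern truncated profiles, and do not decide the stability of the
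untruncated solutions of Ref.~\cite{Wu}. Explicit bounds on the radii in (B)
and (C), and the long-time nonlinear dynamics of the multi-ring and attractive
VSs, remain open problems.

\begin{thebibliography}{99}
\bibitem{Fetter} A. L. Fetter, Rev. Mod. Phys. \textbf{81}, 647 (2009).
\bibitem{Yamazaki} R. Yamazaki, S. Taie, S. Sugawa, and Y. Takahashi, Phys.
Rev. Lett. \textbf{105}, 050405 (2010).
\bibitem{KMT} Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys.
\textbf{83}, 247 (2011).
\bibitem{Mihalache} D. Mihalache, D. Mazilu, B. A. Malomed, and F. Lederer,
Phys. Rev. A \textbf{73}, 043615 (2006).
\bibitem{Pu} H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A
\textbf{59}, 1533 (1999).
\bibitem{KP} R. Koll\'ar and R. L. Pego, arXiv:1103.0157.
\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. \textbf{229}, 491 (2002).
\bibitem{Simula} T. P. Simula, S. M. M. Virtanen, and M. M. Salomaa, Phys. Rev.
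A \textbf{65}, 033614 (2002).
\bibitem{Lundh} E. Lundh, Phys. Rev. A \textbf{65}, 043604 (2002).
\bibitem{Kuop} P. Kuopanportti, N. V. Orlova, and M. V. Milo\v{s}evi\'c,
arXiv:1504.02178.
\bibitem{Wu} L. Wu, L. Li, J.-F. Zhang, D. Mihalache, B. A. Malomed, and W. M.
Liu, Phys. Rev. A \textbf{81}, 061805(R) (2010); arXiv:1006.3695.
\bibitem{Beitia} J. Belmonte-Beitia, V. M. P\'erez-Garc\'{\i}a, V.
Vekslerchik, and P. J. Torres, Phys. Rev. Lett. \textbf{98}, 064102 (2007).
\bibitem{Sud} J. B. Sudharsan, R. Radha, H. Fabrelli, A. Gammal, and B. A.
Malomed, arXiv:1510.02223.
\bibitem{SM} H. Sakaguchi and B. A. Malomed, Phys. Rev. E \textbf{73}, 026601
(2006).
\bibitem{Wang} W.-T. Wang, Y.-Y. Li, and S.-J. Yang, arXiv:1302.0445.
\bibitem{Tian} Q. Tian, L. Wu, Y. Zhang, and J.-F. Zhang, Phys. Rev. E
\textbf{85}, 056603 (2012).
\bibitem{Driben} R. Driben, Y. V. Kartashov, B. A. Malomed, T. Meier, and L.
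Torner, New J. Phys. \textbf{16}, 063035 (2014); arXiv:1405.5977.
\bibitem{RT} J. Rauch and M. Taylor, J. Funct. Anal. \textbf{18}, 27 (1975).
\bibitem{MS} B. A. Malomed and Yu. A. Stepanyants, Chaos \textbf{20}, 013130
(2010).
\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (AMS,
Providence, 2003), Sec.~9.2.
\bibitem{KM} R. Koll\'ar and P. D. Miller, SIAM Rev. \textbf{56}, 73 (2014).
\end{thebibliography}

\end{document}
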